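\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Resolvent estimates for large measurable magnetic potentials]
{The optimal decay condition in the resolvent estimate for large
measurable magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41, 35L05, 35P25}
\keywords{Magnetic Schr\"odinger operator; Resolvent estimates;
Smoothing estimates; Strichartz estimates}

\begin{document}

\begin{abstract}
Let $L=-(\partial+iA)^2+V$ on $\R^n$, $n\ge3$, have no resonance at
zero. We show that the scale invariant Agmon--H\"ormander resolvent
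estimate holds as soon as the suprema of $|x|^2(|A|^2+|V|)$ over dyadic
shells are summable. The potentials are large and only measurable, and
$A$ need not be of short range. The condition on $A$ is optimal: below
any larger dyadic envelope there is a potential for which the estimate
fails.

Smoothing estimates for the Schr\"odinger, wave and Klein--Gordon flows
follow. For measurable $A$ of short range we also obtain the Strichartz
estimates for the three flows, endpoints included.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the resolvent $R(z)=(L-z)^{-1}$ of the operator
\[
  L=-\Delta_A+V,\qquad \Delta_A=(\partial^A)^2,\qquad
  \partial^A=\partial+iA,
\]
and about the flows $e^{itL}$, $e^{it\sqrt L}$, $e^{it\sqrt{L+1}}$.
D'Ancona \cite{D} proved a uniform, scale invariant bound for $R(z)$ for
large potentials, assuming that $A$, $V$ and certain derivatives of $A$
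decay slightly faster than scaling suggests. We show that no derivative
of $A$ is needed, and we find the exact amount of decay of $A$ that is.

Let $C_j=\{2^j\le|x|<2^{j+1}\}$, $j\in\mathbb Z$, and let
$\|u\|_{\ell^pL^q}$ be the $\ell^p$ norm of the sequence
$\|u\|_{L^q(C_j)}$. We use the norms of \cite{D},
\[
  \|u\|_{\dot X}^2=\sup_{R>0}\frac1{R^2}\int_{|x|=R}|u|^2dS,\quad
  \|u\|_{\dot Y}^2=\sup_{R>0}\frac1R\int_{|x|\le R}|u|^2dx,\quad
  \|f\|_{\dot Y^*}\simeq\||x|^{1/2}f\|_{\ell^1L^2}.
\]

\medskip
\textbf{Assumption (H)}. The dimension is $n\ge3$, the functions
$A:\R^n\to\R^n$ and $V:\R^n\to\R$ are measurable, and
\begin{equation}\label{eq:H}
  |x|A\in\ell^2L^\infty,\qquad |x|^2V\in\ell^1L^\infty .
\end{equation}

For instance, $A$ can be any real field with
$|A|\lesssim|x|^{-1}\bra{\log|x|}^{-\mu}$, $\mu>1/2$. By the diamagnetic
and Hardy inequalities, $\|\partial^Au\|_{L^2}\simeq\|\partial u\|_{L^2}$,
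and $\int V|u|^2$ is a compact form on $\dot H^1$. Hence
$q(u)=\|\partial^Au\|_{L^2}^2+\int V|u|^2$, with domain $H^1$, defines $L$
as a selfadjoint operator, whose negative spectrum is a finite set
$\sigma_-$ of eigenvalues. Equations are understood in the weak sense.

\begin{definition}[Resonance]\label{def:res}
The point $0$ is a \emph{resonance} for $L$ if $Lu=0$ has a nonzero
solution in $\dot H^1$, that is, with $|x|^{-1}u$ and $\partial u$ in
$L^2$. This includes the case of an eigenvalue.
\end{definition}

There is no resonance if $V\ge0$. For the operators considered in
\cite{D}, this definition agrees with the one given there
(Remark \ref{rem:def}).

\begin{theorem}[Resolvent estimate]\label{the:1}
Assume (H). If $0$ is not a resonance then, for every $d>0$,
\begin{equation}\label{eq:main}
  \|R(z)f\|_{\dot X}+|z|^{\frac12}\|R(z)f\|_{\dot Y}
  +\|\partial R(z)f\|_{\dot Y}\lesssim\|f\|_{\dot Y^*}
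\end{equation}
uniformly for $z\in\mathbb C\setminus[0,\infty)$ with
$\operatorname{dist}(z,\sigma_-)\ge d$. Moreover, for $\lambda\ge0$ and
$f\in\dot Y^*$ the limits $R(\lambda\pm i0)f$ exist in $L^2_{loc}$ and
satisfy \eqref{eq:main}. Conversely, if \eqref{eq:main} holds for all
small nonreal $z$, then $0$ is not a resonance.
\end{theorem}

\begin{theorem}[Smoothing estimates]\label{the:2}
Assume (H), that $L\ge0$, and that $0$ is not a resonance. Then
$u=e^{itL}f$ satisfies
\[
  \||x|^{-1}u\|_{L^2_tL^2}+\||D|^{1/2}u\|_{\dot YL^2_t}
  \lesssim\|f\|_{L^2}.
\]
The same holds for $u=e^{it\sqrt L}f$ with $\|f\|_{\dot H^{1/2}}$ on the
right, and for $u=e^{it\sqrt{L+1}}f$ with $\|f\|_{H^{1/2}}$.
\end{theorem}

The exponent $2$ in \eqref{eq:H} is the true threshold.

\begin{theorem}[Optimality]\label{the:3}
Let $(\epsilon_j)_{j\in\mathbb Z}$ be a bounded nonnegative sequence.

(i) Let $n\ge3$ and $\sum\epsilon_j^2=\infty$. There is a real
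$A\in C^\infty(\R^n\setminus0)$, with $|x||A|\le\epsilon_j$ on each $C_j$,
such that for $L=-\Delta_A$
\begin{equation}\label{eq:K}
  \mathcal K(A):=\sup_{\rho>0}\ \sup_{\|f\|_{L^2}=1}
  \rho^{-1}\|e^{itL}f\|_{L^2_tL^2(|x|<\rho)}=\infty .
\end{equation}
Although $L\ge0$ and $0$ is not a resonance, estimate \eqref{eq:main}
fails, even for $|\Im z|\le1$. So do the smoothing estimate and the
endpoint Strichartz estimate for $e^{itL}$.

(ii) Let $n=3$ and $\sum\epsilon_j=\infty$. There is a real $V$, with
$|x|^2|V|\le\epsilon_j$ on each $C_j$, such that $L=-\Delta+V\ge-\frac12\Delta$
and \eqref{eq:main} fails.
\end{theorem}

We turn to Strichartz estimates. Let $2\le p\le\infty$ and
$2\le q<\infty$. The couple $(p,q)$ is \emph{Schr\"odinger admissible} if
$\frac2p+\frac nq=\frac n2$, and \emph{wave admissible} if
$\frac2p+\frac{n-1}q=\frac{n-1}2$. We consider three cases:
\begin{itemize}
\item[(S)] $(p,q)$ is Schr\"odinger admissible and
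  $\|u\|_{\mathcal S^{p,q}}=\|u\|_{L^p_tL^{q,2}}$ (Lorentz norm);
\item[(W)] $(p,q)$ is wave admissible,
  $\|u\|_{\mathcal S^{p,q}}=\||D|^{\frac1q-\frac1p}u\|_{L^p_tL^q}$ and
  $\Omega=\sqrt L$;
\item[(K)] $(p,q)$ is of either type,
  $\|u\|_{\mathcal S^{p,q}}=\|\bra D^{\frac1q-\frac1p}u\|_{L^p_tL^q}$ and
  $\Omega=\sqrt{L+1}$.
\end{itemize}
The Duhamel operator is $\Gamma F=-i\int_{-\infty}^te^{i(t-s)L}F(s)ds$ in
case (S), while in the other two cases
$\Gamma F=\int_{-\infty}^t\Omega^{-1}\sin((t-s)\Omega)F(s)ds$.

\begin{theorem}[Strichartz estimates]\label{the:4}
In addition to the assumptions of Theorem \ref{the:2}, let
$|x|A\in\ell^1L^\infty$. Then in cases (S), (W), (K) respectively, for
all admissible couples including the endpoints,
\[
  \|e^{itL}f\|_{\mathcal S^{p,q}}\lesssim\|f\|_{L^2},\quad
  \|e^{it\sqrt L}f\|_{\mathcal S^{p,q}}\lesssim\|f\|_{\dot H^{1/2}},\quad
  \|e^{it\sqrt{L+1}}f\|_{\mathcal S^{p,q}}\lesssim\|f\|_{H^{1/2}}.
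\]
Moreover $\Gamma:(\mathcal S^{\tilde p,\tilde q})'\to\mathcal S^{p,q}$ is
bounded for any two admissible couples (of the same type, in case (K)),
including the double endpoint $p=\tilde p=2$.
\end{theorem}

\begin{remark}
In \cite{D} it is assumed that $L\ge0$ has domain $H^2$ and no resonance,
and that
\[
  w|x|^2(V-i\partial\cdot A)\in L^\infty,\qquad
  w|x|\widehat B\in L^\infty,\qquad
  w|x|A\in L^\infty\cap\dot H^{1/2}_{2n},
\]
where $w=\bra{\log|x|}^\mu\bra x^\delta$, $\mu>1$, $\delta>0$, and
$\widehat B$ is the tangential magnetic field. These conditions, and the
weaker ones of \cite[Theorem 4.1]{D}, imply (H) and
$|x|A\in\ell^1L^\infty$. Theorem \ref{the:1} removes every condition on
derivatives of $A$, the factor $\bra x^\delta$, the sign of $L$ and the
restriction $|\Im z|\le1$, and it replaces $\ell^1$ by $\ell^2$.
Theorem \ref{the:4} adds the wave and Klein--Gordon endpoints and the
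double endpoints.

Theorem \ref{the:4} is not claimed to be optimal. By Theorem
\ref{the:3} the $\ell^2$ condition is necessary for it, but we do not
know whether it is sufficient.
\end{remark}

The reason for the exponent $2$ is the following. On waves travelling
radially, a real $A$ acts to first order as a change of phase. As a
result, each error term in the radial energy identity contains both a
tangential and a radial factor. The tangential factor is square summable
over dyadic shells, and the radial one is controlled by the bounded
weight $\exp(C\sum_{2^j<r}\||x|A\|_{L^\infty(C_j)}^2)$. The
counterexample produces a growth of the same form by scattering an
outgoing wave twice, so that it becomes incoming.

We end with the earlier results closest to ours. Global estimates for
large $A$ are due to Erdo\u gan, Goldberg and Schlag \cite{EGS}, for
continuous $A=O(\bra x^{-1-\delta})$ with half a derivative. A route to
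the wave endpoint in that setting is indicated in \cite{D15}. Goldberg
\cite{G} obtained non endpoint estimates for $e^{itL}$ with $A$ merely
continuous, at the price of an additional half power of decay. Marzuola,
Metcalfe and Tataru \cite{MMT} proved smoothing and all Strichartz
estimates for the Schr\"odinger flow when $A$ is bounded, satisfies the
$\ell^1$ condition at infinity, and $\partial\cdot A=O(\bra x^{-2})$; they
also allow variable metrics. Both \cite{G} and \cite{MMT} admit bounded
$V=o(|x|^{-2})$, which is not possible in \eqref{eq:main} when $n=3$.
Weighted $L^2$ resolvent bounds for measurable $A=O(\bra x^{-1-\delta})$
were proved at high frequency by Vodev \cite{V} and by Mero\~no,
Potenciano-Machado and Salo \cite{MPS}, who allow in addition a long range
part with decaying derivatives. Larra\'in-Hubach, Shapiro and Vodev
\cite{LSV} treat all frequencies away from zero. In all these works the
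nondifferentiable part of $A$ is of short range.

Weighted energies on spheres go back to Kato \cite{K59}; see also
\cite{RT}. Bounded exponential weights are used to absorb a large $A$ in
\cite{V,MPS}. A square summability condition appears in Fanelli's
multiplier estimates \cite{F}, where it is imposed on a small field
$\widehat B$. Lower order terms are removed by a classical compactness
argument, as in \cite{MMT}.

\section{The estimate at large distances}\label{sec:large}

In this section the frequency is $z=1$. We write $r=|x|$,
$\hat x=x/r$, and $\|\cdot\|_r$ for the $L^2$ norm on the sphere $|x|=r$.
A \emph{weight} is a bounded, positive, nondecreasing
$w\in C^2([1,\infty))$ with $rw'+r^2|w''|\le2w$.

\begin{theorem}\label{the:ext}
Assume (H). Let $u\in H^1$ vanish for $|x|<1$, let $(L-1)u=g\in L^2$, and
set $N(r)^2=\|u\|_r^2+\|\partial u\|_r^2$. Then for every weight $w$
\[
  \int_1^\infty w'N^2dr\lesssim
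  \mathcal R:=\int_1^\infty w\,(\|g\|_rN+r^{-2}N^2)\,dr,
\]
with a constant depending only on $n$ and on a bound for the norms in
\eqref{eq:H}.
\end{theorem}

\subsection{The radial system}
Let $\|\cdot\|$ and $\bra{\cdot,\cdot}$ be the norm and scalar product of
$L^2(S^{n-1})$. Set
\[
  a=\hat x\cdot A,\qquad b=A-a\hat x,\qquad
  G=r^{-1}\nabla_{S^{n-1}},\qquad
  M=(G^*G)^{1/2}=r^{-1}(-\Delta_{S^{n-1}})^{1/2}.
\]
For $v(r)=r^{\frac{n-1}2}u(r\,\cdot)$ and $p=v'+iav$, the equation becomes
\begin{equation}\label{eq:sys}
  v'=p-iav,\qquad
  p'=(M^2-1)v-iap+iG^*(bv)-ib\cdot Gv+F,
\end{equation}
where $F=(\frac{(n-1)(n-3)}{4r^2}+|b|^2+V)v-r^{\frac{n-1}2}g$. For $r\ge1$,
\[
  N\simeq\|v\|+\|p\|+\|Mv\|,\qquad \|F\|\lesssim r^{-2}N+\|g\|_r .
\]
We shall use $\|G\phi\|=\|M\phi\|$ and
$\frac d{dr}h(M)=-r^{-1}Mh'(M)$. By \eqref{eq:sys}, the coefficients of
$v$ and $p$ in spherical harmonics are locally absolutely continuous in
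$r>0$, and they vanish for $r\le1$.

Let $\epsilon_j=\||x|A\|_{L^\infty(C_j)}$, and let $\alpha(r)$ be affine on
each $[2^j,2^{j+1}]$ with $\alpha(2^j)=\epsilon_{j-1}+\epsilon_j$. Then
\begin{equation}\label{eq:alpha}
  r|A|\le\alpha,\qquad \alpha+r|\alpha'|\lesssim1,\qquad
  \int_0^\infty\alpha^2\frac{dr}r\lesssim1 .
\end{equation}
Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,2]$ and to
$0$ on $[3,\infty)$. Writing $\chi$ also for $\chi(M)$, define
\begin{gather*}
  E=\bra{\chi p,p}+\bra{\chi(1-M^2)v,v},\qquad
  e^2=\|\one{M\ge2}\,p\|^2+\|\one{M\ge2}Mv\|^2,\\
  \Theta^2=\|Mv\|^2+\|M\chi p\|^2+e^2,\qquad
  \Pi^2=\|p\|^2+\|\chi(1-M^2)v\|^2 .
\end{gather*}
Here and below $\chi(1-M^2)$ is the product of $\chi(M)$ and $1-M^2$.
The quantities $\Theta$ and $\Pi$ measure the tangential and the radial
part of $u$. Since
\begin{equation}\label{eq:symb}
  |1-\chi(s)(1-s^2)|\lesssim\min(s,s^2),
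\end{equation}
we have $N\simeq\Theta+\Pi$.

\subsection{Preliminary estimates}
Let $h$ be a smooth real function with $h(s)$ and $sh'(s)$ bounded, and
let $\gamma(r)$ be bounded and Lipschitz. We claim that
\begin{equation}\label{eq:equi}
  \int\gamma\bra{h(M)p,p}dr=\int\gamma\bra{h(M)(1-M^2)v,v}dr
  +O(\mathcal E_\gamma),
\end{equation}
where
\[
  \mathcal E_\gamma=\int(|\gamma'|+r^{-1}|\gamma|)N^2dr
  +\int|\gamma|\|F\|N\,dr .
\]
Indeed, by \eqref{eq:sys}, the bound $|A|\lesssim r^{-1}$, and
$\|Gh(M)v\|\lesssim\|Mv\|$,
\[
  \tfrac d{dr}\Re\bra{p,h(M)v}
  =\bra{h(M)p,p}-\bra{h(M)(1-M^2)v,v}+O(r^{-1}N^2+\|F\|N).
\]
Multiply by $\gamma$ and integrate by parts. To justify this, compose
$h(M)$ with the projection on harmonics of degree at most $l$ and let
$l\to\infty$; the bounds do not depend on $l$.

For $\gamma\ge0$ we deduce
\begin{align}
  \textstyle\int\gamma e^2&\lesssim\mathcal E_\gamma,\label{eq:a}\\
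  \textstyle\int\gamma\Theta^2
  &\le\textstyle2\int\gamma\|Mv\|^2+C\mathcal E_\gamma,\label{eq:b}\\
  \textstyle\int\gamma\Pi^2
  &\le\textstyle2\int\gamma\|p\|^2+C\mathcal E_\gamma
  \le\int\gamma E+C'\mathcal E_\gamma .\label{eq:c}
\end{align}
For \eqref{eq:a}, take $h\ge0$ equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$; then
$\bra{hp,p}+\bra{h(M)(M^2-1)v,v}\ge\frac34e^2$. For \eqref{eq:b}, take
$h=s^2\chi^2$ and use $(1-s^2)h\le s^2$ and \eqref{eq:a}. For the first
inequality in \eqref{eq:c}, take $h=(1-s^2)\chi^2\le1$. For the second,
take $h=\chi$ and use \eqref{eq:a}.

\subsection{The magnetic terms}
Locally in $r$, the energy $E$ involves finitely many harmonics, so we
may differentiate it. The leading terms from \eqref{eq:sys} cancel, and
the terms containing $\chi'$ are $O(r^{-1}e^2)$. Thus
\begin{equation}\label{eq:dE}
  E'=2r^{-1}\|Mv\|^2+O(r^{-1}e^2)+2J+2\Re\bra{F,\chi p},
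\end{equation}
where
\[
  J=\Re\bigl[-\bra{iap,\chi p}+\bra{ibv,G\chi p}-\bra{ib\cdot Gv,\chi p}
  -\bra{iav,\chi(1-M^2)v}\bigr].
\]
We estimate $J$ in two ways. Since $\|G\chi p\|\le3\|p\|$, each term is
$O(r^{-1}\alpha N\Pi)$. On the other hand $a$ is real, so
$\Re\bra{iap,p}=\Re\bra{iav,v}=0$. We may therefore replace $\chi$ by
$\chi-1$ in the first term, and $\chi(1-M^2)$ by $\chi(1-M^2)-1$ in the
last. By \eqref{eq:symb},
\[
  |J|\lesssim\frac\alpha r\bigl(\|p\|e+\|v\|\|M\chi p\|
  +\|Mv\|\|p\|+\|v\|\|Mv\|\bigr)\lesssim\frac\alpha rN\Theta .
\]
As $N\min(\Theta,\Pi)\lesssim\Theta\Pi$, there is a constant $c_0$ with
\begin{equation}\label{eq:J}
  |J|\le c_0r^{-1}\alpha\,\Theta\,\Pi .
\end{equation}

\subsection{Conclusion}
Set $\Psi(r)=w(r)\exp\bigl(2c_0^2\int_1^r\alpha^2ds/s\bigr)$. By
\eqref{eq:alpha},
\[
  \Psi\simeq w,\qquad r\Psi'+r^2|\Psi''|\lesssim w,\qquad
  \Psi'\ge w'+2c_0^2r^{-1}\alpha^2\Psi .
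\]
Hence $\mathcal E_\gamma\lesssim\mathcal R$ for $\gamma=\Psi'$ and for
$\gamma=\Psi/r$. Since $E$ and $E'$ are integrable,
$\int(\Psi'E+\Psi E')=0$. Inserting \eqref{eq:a}--\eqref{eq:J} we get
\[
  \int\Psi'\Pi^2+\int\frac\Psi r\Theta^2
  \le2c_0\int\frac\Psi r\alpha\Theta\Pi+C\mathcal R
  \le\int\frac\Psi r\Bigl(\frac12\Theta^2+2c_0^2\alpha^2\Pi^2\Bigr)
  +C\mathcal R .
\]
All the integrals are finite. Absorbing the first term on the right,
\begin{equation}\label{eq:ext}
  \int_1^\infty\Bigl(w'\Pi^2+\frac wr\Theta^2\Bigr)dr\lesssim\mathcal R .
\end{equation}
Since $w'\le2w/r$ and $N\simeq\Theta+\Pi$, Theorem \ref{the:ext} follows.
\qed

\section{The estimate at zero frequency}

For a smooth cutoff $\phi$, the commutator
$[L,\phi]u=-2\partial\phi\cdot\partial^Au-(\Delta\phi)u$ contains no
derivative of $A$. Testing $(L-z)u=g$ with $\phi^2u$ gives Caccioppoli's
inequality
\begin{equation}\label{eq:cacc}
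  \|\partial u\|_{L^2(C_j)}^2\lesssim
  (4^{-j}+|z|)\|u\|_{L^2(\widetilde C_j)}^2
  +\|g\|_{L^2(\widetilde C_j)}\|u\|_{L^2(\widetilde C_j)},
\end{equation}
where $\widetilde C_j=C_{j-1}\cup C_j\cup C_{j+1}$.

The positive operator $I=(-\Delta)^{-1}$ maps $|x|^{-1}L^2$ to $|x|L^2$ by
Hardy's inequality. It also maps $\dot Y^*$ to $\dot X$. Indeed, by
scaling it is enough to consider $f\in L^2(C_0)$, and then $If$ is in
$H^2_{loc}$, is bounded near $0$, and is $O(|x|^{2-n})$ at infinity.
Moreover
$\|Vu\|_{\dot Y^*}\lesssim\||x|^2V\|_{\ell^1L^\infty}\|u\|_{\dot X}$.
Hence, if $U=\{\rho^{-1}<|x|<\rho\}$ with $\rho$ large, the positive
operator $T=I\,|V|\one{U^c}$ has norm at most $1/2$ both on $\dot X$ and on
$|x|L^2$.

Suppose that $u\in\dot H^1$ and $(L-i\eta)u=g\in|x|^{-1}L^2$, with
$\eta\in\R$. Test the equation with $\phi u(|u|^2+\delta^2)^{-1/2}$, where
$0\le\phi\in C_c^\infty$, take real parts, and let $\delta\to0$. This
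gives Kato's inequality $-\Delta|u|\le|g|+|Vu|$. By the weak maximum
principle in $\dot H^1$ we have $|u|\le T|u|+I(|g|+\one U|Vu|)$. Iterating
in $|x|L^2$,
\begin{equation}\label{eq:kato}
  |u|\le\sum_{m\ge0}T^mI(|g|+\one U|Vu|).
\end{equation}

\begin{lemma}\label{lem:zero}
Assume (H) and that $0$ is not a resonance. If $u\in H^1$ has compact
support and $Lu\in L^2$, then
$\|u\|_{\dot X}+\|\partial u\|_{\dot Y}\lesssim\|Lu\|_{\dot Y^*}$.
\end{lemma}

\begin{proof}
By \eqref{eq:kato} and \eqref{eq:cacc},
\[
  \|u\|_{\dot X}+\|\partial u\|_{\dot Y}
  \lesssim\|Lu\|_{\dot Y^*}+\|u\|_{L^2(U)}<\infty .
\]
If the claim fails, there are $u_l$ for which the left side equals $1$
and $Lu_l\to0$ in $\dot Y^*$. A subsequence converges, weakly in
$H^1_{loc}$ and strongly in $L^2_{loc}$, to a solution of $Lu=0$. The
displayed inequality shows that $u\ne0$. Passing to the limit in
\eqref{eq:kato} we get $|u|\le\sum T^mI(\one U|Vu|)\in|x|L^2$. Then
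$\partial u\in L^2$ by \eqref{eq:cacc}, so $0$ is a resonance.
\end{proof}

\begin{remark}\label{rem:def}
In \cite{D} a resonant state is a solution of $Lu=0$ in
$H^1_{loc}\cap H^2_{loc}(\R^n\setminus0)$ with $|x|^su$ and
$|x|^{s+1}\partial u$ in $L^2$ for all $s<\frac n2-2$ close to
$\frac n2-2$. Such a function is in $\dot H^1$. Conversely, let
$u\in\dot H^1$ solve $Lu=0$, and let $-\frac n2<s<\frac n2-2$. By the
Stein--Weiss inequality, $T$ has norm at most $1/2$ on $|x|^{-s}L^2$ for
large $\rho$. So \eqref{eq:kato} and \eqref{eq:cacc} give the weighted
bounds. The $H^2$ regularity holds when $\partial\cdot A$ is locally
bounded away from $0$, as it is in \cite{D}.
\end{remark}

\section{The full resolvent estimate}

Fix a smooth radial $\zeta$, equal to $0$ for $|x|\le1$ and to $1$ for
$|x|\ge2$, and write $\mathfrak e(u)=|u|^2+|\partial u|^2$. Both
$w_R(r)=r/(1+r/R)$ and $w_R^{1/2}$ are weights.

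We use the following case of the theorem of Koch and Tataru on gradient
potentials \cite[Section 6]{KoT}: \emph{if $n\ge3$, $V\in L^{n/2}$,
$A\in L^n$ and $|x|A\to0$ at infinity, then $L$ has no positive
eigenvalue.} Their condition on the low frequency part of $A$ holds
here, because the convolution of $A$ with a Schwartz function is bounded
and $o(|x|^{-1})$. These hypotheses follow from (H).

\begin{lemma}\label{lem:uniq}
Assume (H). If $u\in H^1_{loc}$, $Lu=u$, and
$S^{-1}\int_{S<|x|<2S}\mathfrak e(u)\to0$ as $S\to\infty$, then $u=0$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{the:ext} to $\zeta(x)(1-\zeta(x/S))u$ and let
$S\to\infty$. The outer commutator contributes $o(1)$, since $w$ is
bounded. We obtain
\[
  \int_{|x|>2}w'\,\mathfrak e(u)\lesssim
  \int_{|x|>1}w|x|^{-2}\mathfrak e(u).
\]
Taking $w=w_R^{1/2}$ and $R\to\infty$ gives
$\int_{|x|>2}|x|^{-1/2}\mathfrak e(u)<\infty$. Taking then $w=w_R$ gives
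$u\in H^1$, and so $u=0$.
\end{proof}

\subsection{The uniform bound}
Assume that $0$ is not a resonance. Let $L^{(k)}$ be the operator with
potentials $k^{-1}A(x/k)$ and $k^{-2}V(x/k)$. By scaling, \eqref{eq:main}
for $(L,z)$ is the same as \eqref{eq:main} for $(L^{(k)},k^{-2}z)$.
Theorem \ref{the:ext} and Lemma \ref{lem:zero} hold for $L^{(k)}$
uniformly in $k$. Write
\[
  \|u\|_*=\|u\|_{\dot X}+\|u\|_{\dot Y}+\|\partial u\|_{\dot Y}.
\]
This norm is finite for $u$ in the domain of $L^{(k)}$, by Lemma
\ref{lem:zero} applied to a cutoff of $u$.

Suppose that \eqref{eq:main} fails. Then there are $L_m=L^{(k_m)}$ and
$u_m\in H^1$ such that
\[
  (L_m-z_m)u_m=f_m\in L^2,\qquad |z_m|=1,\qquad\|u_m\|_*=1,\qquad
  \|f_m\|_{\dot Y^*}\to0,
\]
and $\operatorname{dist}(k_m^2z_m,\sigma_-)\ge d$. We may assume that
$z_m\to z$, that $k_m\to k\in[0,\infty]$, and that $u_m\to u$ weakly in
$H^1_{loc}$ and strongly in $L^2_{loc}$. Since
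$\||x|^{-1}u_m\|_{L^2(C_j)}^2\lesssim2^{-|j|}$, we also have
$|x|^{-1}u_m\to|x|^{-1}u$ in $L^2$.

Set $L^{(0)}=L^{(\infty)}=-\Delta$. On each $C_j$ the potentials of $L_m$
are uniformly bounded and converge in $L^2$ to those of $L^{(k)}$. Hence
$(L^{(k)}-z)u=0$ away from the origin. This holds on all of $\R^n$,
because $C_c^\infty(\R^n\setminus0)$ is dense in $H^1$.

\emph{Step 1: two inequalities.} Testing the equation with $u_m$ gives
\[
  |\Im z_m|\|u_m\|_{L^2}^2=o(1),\qquad
  \|\partial^{A_m}u_m\|_{L^2}^2-\Re z_m\|u_m\|_{L^2}^2
  \lesssim\||x|^{-1}u_m\|_{L^2}^2+o(1),
\]
where $A_m$ is the magnetic potential of $L_m$. If $\Re z_m\le-1/2$, the
second relation bounds $\|u_m\|_{H^1}^2$ by a multiple of its right side.
Otherwise $|z_m-1|\lesssim|\Im z_m|$. In both cases
\begin{equation}\label{eq:en}
  \delta_m:=|z_m-1|\|u_m\|_{H^1}^2
  \lesssim|z_m-1|\||x|^{-1}u_m\|_{L^2}^2+o(1).
\end{equation}
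Next,
$(L_m-1)(\zeta u_m)=\zeta f_m+(z_m-1)\zeta u_m+[L_m,\zeta]u_m$. So
Theorem \ref{the:ext} gives
\begin{equation}\label{eq:wm}
  \int_{|x|>2}w'\,\mathfrak e(u_m)\lesssim
  \|w\|_{L^\infty}(\|f_m\|_{\dot Y^*}+\delta_m)
  +\int_{|x|>1}w|x|^{-2}\mathfrak e(u_m).
\end{equation}

\emph{Step 2: $u=0$.} If $z\ne1$, then $u\in H^1$ by \eqref{eq:en}. But
$z\notin[0,\infty)$ is not an eigenvalue of $L^{(k)}$, so $u=0$. If $z=1$,
then $\delta_m\to0$. Take $w=w_R^{1/2}\le r^{1/2}$ in \eqref{eq:wm}. The
last integral is bounded uniformly in $m$ and $R$, since $\|u_m\|_*=1$.
Letting $m\to\infty$ and then $R\to\infty$ we find
$\int_{|x|>2}|x|^{-1/2}\mathfrak e(u)<\infty$. Hence $u=0$ by Lemma
\ref{lem:uniq}.

\emph{Step 3: $\|u_m\|_*\to0$.} Since $u=0$, we have $\delta_m\to0$ by
\eqref{eq:en}, and $u_m\to0$ in each $H^1(C_j)$ by \eqref{eq:cacc}. Also
$\int_{|x|>S}|x|^{-2}\mathfrak e(u_m)\lesssim S^{-1}$. Therefore
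$\int_{|x|>1}|x|^{-2}\mathfrak e(u_m)\to0$. Now \eqref{eq:wm} with
$w=w_R/R\le1$ gives
\[
  \sup_{R>2}\frac1R\int_{2<|x|<R}\mathfrak e(u_m)\to0 .
\]
By the trace inequality, $\sup_{R\ge4}R^{-2}\int_{|x|=R}|u_m|^2\to0$ as
well. Finally let $\phi=1-\zeta(x/4)$. By Lemma \ref{lem:zero},
\[
  \|\phi u_m\|_*\lesssim\|L_m(\phi u_m)\|_{\dot Y^*}
  \lesssim\|f_m\|_{\dot Y^*}+\|\phi u_m\|_{L^2}+\|u_m\|_{H^1(C_2)}\to0 .
\]
Thus $\|u_m\|_*\to0$. This contradiction proves \eqref{eq:main}.

For the converse, apply \eqref{eq:main} with $z=i\eta\to0$ and
$f=(L-z)u$. This gives the inequality of Lemma \ref{lem:zero}. If
$u\in\dot H^1$ solves $Lu=0$ and $\phi=1-\zeta(x/R)$, we get
$\|\phi u\|_{\dot X}\lesssim\|[L,\phi]u\|_{\dot Y^*}\lesssim R^{-1/2}$.
Hence $u=0$.

\subsection{The boundary values}
By density we may take $f\in L^2$ supported in $|x|\le R_0$, with
$R_0\ge2$. By conjugation and scaling it is enough to consider
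$u_\eta=R(\lambda+i\eta)f$, with $\eta\downarrow0$ and $\lambda\in\{0,1\}$.
By \eqref{eq:main} and \eqref{eq:cacc} this family is precompact in
$L^2_{loc}$ and in each $H^1(C_j)$. We show that it has only one limit
point.

Let $\lambda=0$. By \eqref{eq:kato}, $|x|^{-1}u_\eta$ is bounded in $L^2$.
By \eqref{eq:cacc}, the difference of two limit points is an $\dot H^1$
solution of $Lu=0$, so it vanishes.

Let $\lambda=1$, and use the notation of Section \ref{sec:large} for
$\zeta u_\eta$. We have
\[
  \eta\|u_\eta\|_{L^2}^2=\Phi_\eta:=-\Im\int f\bar u_\eta=O(1),\qquad
  \eta\|\partial^Au_\eta\|_{L^2}^2=\Phi_\eta+O(\eta).
\]
Hence $\int\|F\|N\lesssim1$, and $\int\Theta^2dr/r\lesssim1$ by
\eqref{eq:ext} with $w=1$. For $r>R_0$ we have $F=-i\eta v+O(r^{-2})v$.
Let $R>R_0$, and let $\theta(r)$ increase linearly from $0$ to $1$ on
$[R,2R]$ and be constant elsewhere. By \eqref{eq:dE} and \eqref{eq:J},
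\[
  \frac1R\int_R^{2R}E=-\int\theta E'\le
  C\int\theta\Bigl(\frac{e^2}r+\frac{\alpha\Theta N}r+\frac{N^2}{r^2}\Bigr)
  +2\eta\int_R^\infty\|v\|\|p\| .
\]
The first integral on the right tends to $0$ as $R\to\infty$, uniformly
in $\eta$. To see this, use \eqref{eq:a} with $\gamma=\theta/r$, the
Cauchy--Schwarz inequality, and
$\int_R^\infty\alpha^2N^2dr/r\lesssim\sum_{2^{j+2}\ge R}\epsilon_j^2$. The
last term is at most $2\Phi_\eta+O(\eta^{1/2})$.

Thus a limit point $u$ satisfies
\[
  \frac1R\int_R^{2R}E\le2\Phi+o(1)\quad(R\to\infty),\qquad
  \int\Theta^2\frac{dr}r<\infty,
\]
where $\Phi=-\Im\int f\bar u$. By Green's formula $\Im\bra{p,v}=\Phi$ for
$r>R_0$, and by \eqref{eq:symb}
$\|p-iv\|^2\le E-2\Im\bra{p,v}+C\Theta^2$. We obtain the radiation
condition
\[
  \frac1R\int_R^{2R}\bigl(\|p-iv\|^2+\|Mv\|^2\bigr)dr\to0 .
\]
The difference of two limit points satisfies it too, and solves $Lu=u$.
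For this difference $\Im\bra{p,v}=0$, so the integrand is comparable to
$N^2$. By Lemma \ref{lem:uniq} the difference vanishes. Theorem
\ref{the:1} is proved. \qed

\section{Smoothing estimates}\label{sec:smoo}

Assume now that $L\ge0$ and that $0$ is not a resonance. On $\dot H^1$
the form $q$ is nonnegative, has trivial kernel, and is a compact
perturbation of a coercive form. It is therefore coercive. By
interpolation and duality, for $|s|\le1$,
\begin{equation}\label{eq:equiv}
  \|L^{s/2}f\|_{L^2}\simeq\|f\|_{\dot H^s},\qquad
  \|(L+1)^{s/2}f\|_{L^2}\simeq\|f\|_{H^s}.
\end{equation}
We recall the results of Kato \cite{K66} and D'Ancona \cite{D15}. If $B$
is closed and densely defined, and
$|(R(z)B^*g,B^*g)|\le c\|g\|_{L^2}^2$ for $0<|\Im z|\le1$, then for
$\nu=0,1$
\[
  \|Be^{itL}f\|_{L^2_tL^2}\lesssim c^{\frac12}\|f\|_{L^2},\qquad
  \|Be^{it\sqrt{L+\nu}}f\|_{L^2_tL^2}
  \lesssim c^{\frac12}\|(L+\nu)^{\frac14}f\|_{L^2}.
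\]

\begin{proof}[Proof of Theorem \ref{the:2}]
The $\dot X$ bound in \eqref{eq:main} and its adjoint give
\[
  \|\one{C_j}|x|^{-1}R(z)|x|^{-1}\one{C_l}\|_{L^2\to L^2}
  \lesssim2^{-|j-l|/2}.
\]
By Schur's test we may take $B=|x|^{-1}$.

For the second term we follow \cite[Corollary 4.2]{D}. The Riesz
transforms and the operators $|D|^{iy}$ are bounded on $L^2(|x|^sdx)$ for
$|s|<n$, with polynomial growth in $y$. By real interpolation the same
holds on $\dot Y$ and $\dot Y^*$. So $|D|R(z)$ and, by duality, $R(z)|D|$
are uniformly bounded from $\dot Y^*$ to $\dot Y$. The three lines
theorem, applied to $(|D|^{1-\theta}R(z)|D|^\theta f,g)$ with
$f,g\in C_c^\infty$, gives the same bound for $|D|^{1/2}R(z)|D|^{1/2}$.
Hence we may take for $B$ the closure of
$2^{-j/2}\psi(2^{-j}x)|D|^{1/2}$, where $\psi\in C_c^\infty$ equals $1$ on
$C_0$, with $c$ independent of $j$. We conclude by \eqref{eq:equiv}.
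\end{proof}

\section{Strichartz estimates}

Half a derivative cannot be moved across a measurable $A$. Following an
idea of Goldberg \cite{G}, we use the time frequency in its place. We
combine this with a variant of the mixed estimate of Ionescu and Kenig
\cite{IK}, and with the twice iterated resolvent identity, used for the
double endpoint by Bouclet and Mizutani \cite{BM}. The assumptions of
Theorem \ref{the:4} are in force throughout.

With $\epsilon_j=\||x|A\|_{L^\infty(C_j)}$, let
$\beta(r)=\sum_j\epsilon_j2^{-j}(1+2^{-j}r)^{-2}$. This function is
nonincreasing and integrable, and
\[
  |A(x)|\lesssim\beta(|x|)\lesssim|x|^{-1},\qquad r|\beta'|\le2\beta .
\]
For $k>0$ define a radial function $s_k>0$ and a norm by
\[
  s_k(r)^2=(1+kr)^{-2}+k^{-1}\beta(r+k^{-1}),\qquad
  \|u\|_{Z_k}=\|s_k\partial u\|_{L^2}+k\|s_ku\|_{L^2}.
\]
Then $s_k$ is nonincreasing, $s_k\simeq1$ for $r\le1/k$,
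$|s_k'|\lesssim ks_k$, and $\int_0^\infty s_k^2dr\lesssim1/k$. Comparable
values of $k$ give comparable norms. Let $R_0(z)=(-\Delta-z)^{-1}$.

\begin{lemma}\label{lem:pert}
For $z\notin[0,\infty)$, $k=|z|^{1/2}$ and $f,g\in L^2$,
\[
  |((R(z)-R_0(z))f,g)|\lesssim
  \|R_0(z)f\|_{Z_k}\|R_0(\bar z)g\|_{Z_k}.
\]
\end{lemma}

\begin{proof}
Let $W=L+\Delta:H^1\to H^{-1}$ and $s=s_k$. We have
$R-R_0=-R_0(W-WRW)R_0$. So it suffices to bound $W:Z_k\to Z_k^*$ and
$R(z):Z_k^*\to Z_k$ uniformly.

By Hardy's inequality for $su$, and since $|x|^{-1}\lesssim ks$ for
$|x|\ge1/k$, we have $\||x|^{-1}u\|_{L^2}\lesssim\|u\|_{Z_k}$. Moreover
$|A|\lesssim s|x|^{-1}+ks^2$. Hence
\[
  |(Wu,v)|\lesssim\int|A|(|u||\partial v|+|\partial u||v|)
  +\int|x|^{-2}|uv|\lesssim\|u\|_{Z_k}\|v\|_{Z_k}.
\]
Next let $u=R(z)h$ with $h\in Z_k^*\subset H^{-1}$. We have the identity
\[
  q(su)=\Re(h,s^2u)+\Re z\|su\|_{L^2}^2+\|u\partial s\|_{L^2}^2 ,
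\]
and the coercivity of $q$ gives
\begin{equation}\label{eq:ims}
  \|R(z)h\|_{Z_k}\lesssim k\|sR(z)h\|_{L^2}+\|h\|_{Z_k^*}.
\end{equation}
From $\|su\|_{L^2}^2\lesssim k^{-1}\|u\|_{\dot Y}^2$, its dual, and
\eqref{eq:main}, the operator $k^2sR(z)s$ is uniformly bounded on $L^2$.
By \eqref{eq:ims}, $kR(z)s:L^2\to Z_k$ is uniformly bounded. By duality,
so is $ksR(z):Z_k^*\to L^2$. Using \eqref{eq:ims} again we obtain the
bound for $R(z)$.
\end{proof}

In case (S) set $\omega(r)=r^2$ and $z(\tau)=\tau$. In cases (W) and (K)
set $\omega(r)=(r^2+\nu)^{1/2}$ and $z(\tau)=\tau^2-\nu$, with $\nu=0$ and
$\nu=1$ respectively. We write $\widehat F$ for the Fourier transform in
$t$, and $\widetilde F$ for the transform in $(t,x)$. Let $\mathcal D$ be
the class of Schwartz functions on $\R^{1+n}$ whose spatial frequencies
lie in a compact subset of $\R^n\setminus0$.

\begin{lemma}\label{lem:free}
Let $(p,q)$ be admissible with $p<\infty$, let
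$\mathcal S=\mathcal S^{p,q}$, and let $F\in\mathcal D$. Then, with
$k=|z(\tau\pm i\eta)|^{1/2}$,
\[
  \limsup_{\eta\downarrow0}\int
  \|R_0(z(\tau\pm i\eta))\widehat F(\tau)\|_{Z_k}^2d\tau
  \lesssim\|F\|_{\mathcal S'}^2 .
\]
\end{lemma}

\begin{proof}
The integrand decreases rapidly in $\tau$, uniformly in $\eta\le1$. This
follows from ellipticity when $k$ is far from the spatial frequencies of
$F$, and from \eqref{eq:main} for $-\Delta$ otherwise. For
$z(\tau)\ne0$ the functions converge in $H^1_{loc}$, hence in $Z_k$ by
the $\dot Y$ bounds. We may therefore set $\eta=0$, using boundary
values, and $k=|z(\tau)|^{1/2}$.

Fix $c\in(0,\frac12)$ with $\theta^2:=(1+c)^2(1-\frac1{2n})<1$, and
$\varphi\in C_c^\infty(1-c,1+c)$ equal to $1$ near $1$. We call
$\one{z(\tau)>0}\varphi(|D|/k)\widehat F$ the resonant part of
$\widehat F$.

\emph{The nonresonant part.} Let $\mu=(k^2+|\xi|^2)^{1/2}$. Since
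$s_k\lesssim1$, this part contributes at most
$C\|\mu^{-1}\widetilde F\|_{L^2}^2$. By duality we need
$\|u\|_{\mathcal S}\lesssim\|\mu\widetilde u\|_{L^2}$. Put
$d=\frac12-\frac1q$. Sobolev embedding in $x$ and then in $t$ gives, for
any $\tau_0\in\R$,
\[
  \|u\|_{L^p_tL^{q,2}}\lesssim
  \||\tau-\tau_0|^{\frac12-\frac1p}|\xi|^{nd}\widetilde u\|_{L^2}.
\]
With $\tau_0=0$, the symbol to be estimated is
$|\tau|^{\frac12-\frac1p}|\xi|^{\frac2p}$ in case (S) and
$|\tau|^{\frac12-\frac1p}|\xi|^{\frac12+\frac1p}$ in case (W). Both are at
most $\mu$. In case (K) we treat $\pm\tau>0$ separately, with
$\tau_0=\pm1$. Then $|\tau-\tau_0|\le\min(\mu,\mu^2)$, and
$|\xi|^{nd}\bra\xi^{\frac1q-\frac1p}$ increases with $|\xi|$. So the symbol
is $O(\mu^{1-\frac2p+nd})$ for $\mu\le1$ and $O(\mu^{1-\frac2p+(n-1)d})$ for
$\mu\ge1$. Both are $O(\mu)$, since $(n-1)d\le\frac2p\le nd$.

\emph{The resonant part.} Choose
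$m_1,\dots,m_n\in C_c^\infty(\R^n\setminus0)$ with sum $1$ on
$\frac12\le|\xi|\le4$, and with $\xi_l^2\ge|\xi|^2/2n$ on the support of
$m_l$. For dyadic $K$ let $F_{K,l}=m_l(D/K)F$. Since $1<p',q'\le2$,
Littlewood--Paley theory gives
\[
  \sum_{K,l}\|F_{K,l}\|_{\mathcal S'}^2\lesssim\|F\|_{\mathcal S'}^2
\]
(for $L^{q',2}$ use real interpolation). Let
$I_K=\{\tau:K^2\le z(\tau)<4K^2\}$. By symmetry it suffices to bound the
contribution of $H=F_{K,1}$ and $\tau\in I_K$ by $C\|H\|_{\mathcal S'}^2$.

Write $x=(x_1,x')$. On the support of $\varphi(|\xi|/k)m_1(\xi/K)$ we have
$|\xi'|\le\theta k$. The function to be estimated is thus
$\varphi(|D|/k)U$, where
\[
  U(\tau)=R_0(k^2\pm i0)\one{|D'|\le\theta k}\widehat H(\tau).
\]
The kernels of $\varphi(|D|/k)$ and $K^{-1}\partial\varphi(|D|/k)$ are
$O(K^n\bra{Kx}^{-n-1})$, and $s_k(|x|)\lesssim s_K(|x_1|)$. By Minkowski's
inequality,
\begin{equation}\label{eq:sup}
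  \int_{I_K}\|\varphi(|D|/k)U\|_{Z_k}^2d\tau\lesssim
  K\sup_{x_1}\|U(\cdot,x_1,\cdot)\|_{L^2(I_K\times\R^{n-1})}^2 .
\end{equation}
Let $\kappa=(k^2-|\xi'|^2)^{1/2}\simeq K$. After a Fourier transform in
$x'$, the resolvent is the convolution in $x_1$ with
$\pm\frac i{2\kappa}e^{\pm i\kappa|x_1|}$. Fix $x_1$, and let $H_1$ and $H_2$
be the products of $H(t,y)$ with $\one{y_1<x_1}$ and $\one{y_1>x_1}$. Then
\[
  |\mathcal F_{x'}U(\tau,x_1,\xi')|\lesssim K^{-1}
  \bigl(|\widetilde H_1(\tau,\pm\kappa,\xi')|
  +|\widetilde H_2(\tau,\mp\kappa,\xi')|\bigr).
\]
On each component of $I_K$ change variables from $\tau$ to
$\xi_1=\pm\kappa$. Then $|\tau|=\omega(|\xi|)$ and
$|d\tau|\lesssim\omega'(K)|d\xi_1|$. So \eqref{eq:sup} is bounded by
\[
  C\,\frac{\omega'(K)}K\sum_{i=1,2}\sum_\pm\int_{K\le|\xi|\le2K}
  |\widetilde H_i(\pm\omega(|\xi|),\xi)|^2d\xi .
\]
Now apply the dual of the free homogeneous Strichartz estimate, and use
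$|H_i|\le|H|$. In case (S) the integrals are $O(\|H\|_{\mathcal S'}^2)$
and $\omega'(K)/K=2$. In the other cases they are bounded by a multiple
of
\[
  \omega(K)^{1+\frac2p-\frac2q}\|H\|_{L^{p'}_tL^{q'}}^2
  \simeq\omega(K)\|H\|_{\mathcal S'}^2,
\]
and $\omega'(K)/K=1/\omega(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:4}]
For $L=-\Delta$ the theorem is known. Case (S) is
\cite[Theorem 10.1]{KeT}, and cases (W) and (K) follow from
\cite[Theorem 1.2]{KeT} applied to dyadic frequency pieces; see also
\cite{MNO}. Let $\Gamma_0$ be the free Duhamel operator.

Let $F,G\in\mathcal D$. Insert the factor $e^{-\eta(t-s)}$ in the
definition of $\Gamma$. By dominated convergence, \eqref{eq:equiv} and
Plancherel's theorem,
\[
  ((\Gamma-\Gamma_0)F,G)=\lim_{\eta\downarrow0}\frac1{2\pi}\int
  \bigl((R-R_0)(z(\tau-i\eta))\widehat F(\tau),\widehat G(\tau)\bigr)d\tau .
\]
Lemmas \ref{lem:pert} and \ref{lem:free} and the Cauchy--Schwarz
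inequality give the bound for $\Gamma$ when $p,\tilde p<\infty$.

In case (S), $\|\int e^{-isL}F\,ds\|_{L^2}^2=2|\Im(\Gamma F,F)|$, and the
homogeneous estimate follows by duality. In the other cases, if
$\widehat F$ is supported in $\tau>0$, then $\int e^{is\Omega}F\,ds=0$ and
\[
  \Bigl\|\int\Omega^{-1/2}e^{-is\Omega}F\,ds\Bigr\|_{L^2}^2
  =4|\Im(\Gamma F,F)|\lesssim\|F\|_{\mathcal S'}^2 .
\]
For general $F\in\mathcal D$, apply this to $\psi(D_t/\delta)F$, where
$\psi$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on
$[2,\infty)$. These multipliers are uniformly bounded on
$L^{p'}_tL^{q'}$, and they multiply the integral by $\psi(\Omega/\delta)$.
Letting $\delta\to0$ and dualizing, we get
$\|e^{it\Omega}f\|_{\mathcal S}\lesssim\|\Omega^{1/2}f\|_{L^2}$, and we use
\eqref{eq:equiv}.

For $p=\infty$ the homogeneous estimates follow from unitarity and
\eqref{eq:equiv}. If $p$ or $\tilde p$ is infinite, the bound for $\Gamma$
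follows from the homogeneous estimates by Minkowski's inequality and
duality.
\end{proof}

\section{Optimality of the assumptions}

In this section $(\epsilon_j)$ is the sequence in Theorem \ref{the:3}.
We call a real field $A$ \emph{subordinate} if $|x||A|\le\epsilon_j$ on
each $C_j$. We call it \emph{elementary} if in addition
$A\in C_c^\infty(\R^n\setminus0)$ and $x\cdot A=0$.

\begin{lemma}\label{lem:block}
There are $c,\delta>0$, depending only on $n$ and $\sup\epsilon_j$, with
the following property. Let $A_0$ be elementary, and let
$\Lambda\subset\mathbb Z$ be a finite set such that $A_0=0$ on $C_j$ for
$j\in\Lambda$. Then there is an elementary $A_1$, supported in
$\bigcup_{j\in\Lambda}C_j$, such that
\[
  \mathcal K(A_0+A_1)\ge ce^\sigma,\qquad
  \sigma=\delta^2\sum_{j\in\Lambda}\epsilon_j^2 .
\]
\end{lemma}

\begin{proof}
We construct a standing wave of large frequency $k$ whose amplitude drops
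by the factor $e^{-\sigma}$ across these shells.

\emph{The amplitudes.} Take real $\gamma_1,\gamma_2\in C_c^\infty(1,2)$ with
disjoint supports and $\int\gamma_m^2dr/r=1$. Take real
$\chi_1,\chi_2\in C^\infty(S^{n-1})$ with $\chi_1^2+\chi_2^2=1$ and
$\chi_m=0$ near $\pm e_m$, where $e_m$ are the coordinate vectors. For
$j\in\Lambda$ and $m=1,2$ set
\[
  h_{jm}=\delta\epsilon_j\gamma_m(2^{-j}r)\chi_m(\hat x),\qquad
  S=\sum_{j,m}\int_0^rh_{jm}(s\hat x)^2\frac{ds}s,\qquad
  a=r^{-\frac{n-1}2}e^{-S}.
\]
The $h_{jm}$ have disjoint supports. Across $C_j$ the function $S$
increases by $\delta^2\epsilon_j^2$ in every direction. Hence $S$ is
locally constant outside these shells, equals $0$ near the origin and
$\sigma$ near infinity, and $|\partial S|\lesssim1/r$ uniformly in
$\Lambda$.

\emph{The potential.} On the support of $h=h_{jm}$ put
\[
  \phi=kr-\tfrac{(n-1)\pi}4,\qquad\psi=kx_m,\qquad b=ah,\qquad
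  P=-\frac{4h}r,\qquad Q=-\frac{4\,\partial_mb}a,
\]
\[
  A_1=g\,\frac{e_m-\hat x_m\hat x}{1-\hat x_m^2},\qquad
  g=P\sin\phi\sin\psi+Q\cos\phi\cos\psi .
\]
Set $A_1=0$ and $b=0$ elsewhere. We have
$|P|+|Q|\lesssim\delta\epsilon_j/r$, so $A_1$ is elementary for every $k$ if
$\delta$ is small. Note that $A_1\cdot\partial\phi=0$ and
$A_1\cdot\partial\psi=kg$. Let $A=A_0+A_1$ and
\[
  L=-\Delta_A=-\Delta-i(2A\cdot\partial+\operatorname{div}A)+|A|^2 .
\]

\emph{The approximate solution.} Below, $O(\cdot)$ refers to
$k\to\infty$ with all else fixed. The radial function
\[
  u_0=(\pi k/2)^{1/2}r^{1-n/2}J_{n/2-1}(kr)
\]
solves $-\Delta u_0=k^2u_0$ and satisfies $|u_0|\le C_nr^{-\frac{n-1}2}$.
On compact subsets of $\R^n\setminus0$,
\[
  u_0=r^{-\frac{n-1}2}\cos\phi+O(k^{-1}),\qquad
  \partial_ru_0=-kr^{-\frac{n-1}2}\sin\phi+O(1).
\]
Let $u_1=e^{-S}u_0+ib\cos\psi$. On the support of $A_0$ the function $u_1$
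is a locally constant multiple of $u_0$. Since $x\cdot A_0=0$, we have
$(L-k^2)u_1=O(1)$ there. On the support of $h_{jm}$,
\[
  (-\Delta-k^2)u_1=k\Bigl(-\frac{2ah^2}r\sin\phi
  +2i\,\partial_mb\,\sin\psi\Bigr)+O(1).
\]
On the same set, with $g_\psi=P\sin\phi\cos\psi-Q\cos\phi\sin\psi$,
\begin{align*}
  -i(2A\cdot\partial+\operatorname{div}A)u_1
  &=-ik\bigl(-2igb\sin\psi+g_\psi(a\cos\phi+ib\cos\psi)\bigr)+O(1)\\
  &=k\Bigl(-\frac{bP}2\sin\phi+\frac{iaQ}2\sin\psi+\mathcal N\Bigr)+O(1),
\end{align*}
where
\[
  \mathcal N=\frac{3b}2(P\sin\phi\cos2\psi-Q\cos\phi\sin2\psi)
  -\frac{ia}2(P\sin2\phi\cos\psi-Q\cos2\phi\sin\psi).
\]
By the choice of $P$ and $Q$, the terms in $\sin\phi$ and $\sin\psi$
cancel. So $(L-k^2)u_1=k\mathcal N+O(1)$.

Now $\mathcal N$ is a finite sum of terms $c_\vartheta(x)e^{i\vartheta}$,
with $\vartheta=\pm\phi\pm2\psi$ or $\vartheta=\pm2\phi\pm\psi$. The
$c_\vartheta$ are smooth, independent of $k$, and supported in the support
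of $h_{jm}$. There
\[
  d_\vartheta:=k^{-2}|\partial\vartheta|^2-1=4(1\pm\hat x_m)
\]
does not vanish. Since $A=O(1)$ and $\operatorname{div}A=O(k)$, the
function
\[
  u_2=u_1-k^{-1}\sum_{j,m,\vartheta}d_\vartheta^{-1}c_\vartheta e^{i\vartheta}
\]
satisfies $(L-k^2)u_2=O(1)$, with the error supported in a fixed compact
set. Also $u_2=u_0$ near $0$ and $u_2=e^{-\sigma}u_0$ near infinity.

\emph{The lower bound.} Let $u=(1-\zeta(x/R))u_2$. If $R$ is large enough,
independently of $k$, then
\[
  \|u\|_{L^2}\le C_ne^{-\sigma}R^{1/2},\qquad
  \|(L-k^2)u\|_{L^2}\le C_ne^{-\sigma}kR^{-1/2}+O(1).
\]
For large $k$ we also have $k\|u\|_{L^2(|x|<1/k)}=c_nk^{1/2}$, with
$c_n>0$. Apply the definition of $\mathcal K(A)$, with $\rho=1/k$, and
Minkowski's inequality to
\[
  e^{itk^2}u=e^{itL}u-i\int_0^te^{i(t-s)L}e^{isk^2}(L-k^2)u\,ds,\qquad
  0\le t\le R/k .
\]
This gives
\[
  c_nR^{1/2}\le\mathcal K(A)
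  \Bigl(\|u\|_{L^2}+\frac Rk\|(L-k^2)u\|_{L^2}\Bigr)
  \le\mathcal K(A)\bigl(2C_ne^{-\sigma}R^{1/2}+O(k^{-1})\bigr).
\]
It remains to take $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:3}]
(i) We first show that a lower bound for $\mathcal K$ survives
perturbations on remote shells. Let $A_0$ be elementary with
$\mathcal K(A_0)>l$. We claim that there is $J$ such that
$\mathcal K(A_0+A')>l$ for every subordinate $A'$ vanishing on all $C_j$
with $|j|\le J$.

Take any sequence $A'_J$ of such fields, with $J\to\infty$, and set
$L_J=-\Delta_{A_0+A'_J}$ and $L_0=-\Delta_{A_0}$. By Hardy's inequality
and dominated convergence, $L_Ju\to L_0u$ in $H^{-1}$ for each
$u\in H^1$. The operators $(L_J+1)^{-1}:H^{-1}\to H^1$ are uniformly
bounded. Hence $L_J\to L_0$ in the strong resolvent sense, and
$e^{itL_J}\to e^{itL_0}$ strongly. Fatou's lemma gives
$\liminf\mathcal K(A_0+A'_J)\ge\mathcal K(A_0)$, which proves the claim.

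We have $\sum_{|j|>J}\epsilon_j^2=\infty$ for every $J$. Using Lemma
\ref{lem:block} and the claim in turn, we find $J_1<J_2<\dots$ and
elementary fields $A_l$, supported in the shells with $J_l<|j|<J_{l+1}$,
such that
\[
  \mathcal K(A_1+\dots+A_l+A')>l
\]
for every subordinate $A'$ vanishing on the shells with $|j|\le J_{l+1}$.
Then $A=\sum A_l$ satisfies \eqref{eq:K}.

So the smoothing estimate fails, and by Section \ref{sec:smoo} the same
is true of \eqref{eq:main} for $|\Im z|\le1$. The endpoint Strichartz
estimate fails because
$\rho^{-1}\|u\|_{L^2(|x|<\rho)}\lesssim\|u\|_{L^{2n/(n-2)}}$.

(ii) Let $V=-\delta\epsilon_j|x|^{-2}$ on $C_j$. By Hardy's inequality,
$L\ge-\frac12\Delta$ if $\delta$ is small. Let $f=R^{-2}\one{R<|x|<2R}$.
Then $\|f\|_{\dot Y^*}\simeq1$, and $If\gtrsim1$ for $|x|<R$. Since
$V\le0$, the Born series of $(L+s)^{-1}f$ has positive terms for $s>0$.
As $s\downarrow0$, its second term increases to
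\[
  I(|V|If)(x)\gtrsim\int_{|x|<|y|<R}\frac{|V(y)|}{|y|}\,dy
  \gtrsim\sum_{|x|<2^j<R/2}\epsilon_j .
\]
For $n=3$ the $\dot X$ norm is a multiple of the supremum of the
quadratic means over spheres. Letting $|x|\to0$ and $R\to\infty$, we see
that \eqref{eq:main} fails.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} J.-M. Bouclet and H. Mizutani. Uniform resolvent and
Strichartz estimates for Schr\"odinger equations with critical
singularities. \emph{Trans. Amer. Math. Soc.} 370, 2018.
\bibitem{D15} P. D'Ancona. Kato smoothing and Strichartz estimates for
wave equations with magnetic potentials. \emph{Comm. Math. Phys.} 335,
2015.
\bibitem{D} P. D'Ancona. On large potential perturbations of the
Schr\"odinger, wave and Klein--Gordon equations. arXiv:1706.04840.
\bibitem{EGS} M. B. Erdo\u gan, M. Goldberg and W. Schlag. Strichartz and
smoothing estimates for Schr\"odinger operators with almost critical
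magnetic potentials in three and higher dimensions. \emph{Forum Math.}
21, 2009.
\bibitem{F} L. Fanelli. Non-trapping magnetic fields and
Morrey--Campanato estimates for Schr\"odinger operators. arXiv:0811.3011.
\bibitem{G} M. Goldberg. Strichartz estimates for Schr\"odinger operators
with a non-smooth magnetic potential. arXiv:0804.0034.
\bibitem{IK} A. D. Ionescu and C. E. Kenig. Well-posedness and local
smoothing of solutions of Schr\"odinger equations. \emph{Math. Res.
Lett.} 12, 2005.
\bibitem{K59} T. Kato. Growth properties of solutions of the reduced wave
equation with a variable coefficient. \emph{Comm. Pure Appl. Math.} 12,
1959.
\bibitem{K66} T. Kato. Wave operators and similarity for some
non-selfadjoint operators. \emph{Math. Ann.} 162, 1966.
\bibitem{KeT} M. Keel and T. Tao. Endpoint Strichartz estimates.
\emph{Amer. J. Math.} 120, 1998.
\bibitem{KoT} H. Koch and D. Tataru. Carleman estimates and absence of
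embedded eigenvalues. \emph{Comm. Math. Phys.} 267, 2006.
\bibitem{LSV} A. Larra\'in-Hubach, J. Shapiro and G. Vodev. Exponential
local energy decay of solutions to the wave equation with $L^\infty$
electric and magnetic potentials. arXiv:2506.07058. See also the sequel,
arXiv:2604.09936.
\bibitem{MNO} S. Machihara, K. Nakanishi and T. Ozawa. Small global
solutions and the nonrelativistic limit for the nonlinear Dirac equation.
\emph{Rev. Mat. Iberoamericana} 19, 2003.
\bibitem{MMT} J. Marzuola, J. Metcalfe and D. Tataru. Strichartz
estimates and local smoothing estimates for asymptotically flat
Schr\"odinger equations. \emph{J. Funct. Anal.} 255, 2008.
\bibitem{MPS} C. J. Mero\~no, L. Potenciano-Machado and M. Salo.
Resolvent estimates for the magnetic Schr\"odinger operator in dimensions
$\ge2$. arXiv:1904.00693.
\bibitem{RT} I. Rodnianski and T. Tao. Effective limiting absorption
principles, and applications. arXiv:1105.0873.
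\bibitem{V} G. Vodev. Resolvent estimates for the magnetic Schr\"odinger
operator. arXiv:1402.2065.
\end{thebibliography}

\end{document}
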